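# A short proof of local well-posedness for quasilinear Hamiltonian Schrödinger equations on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Iandoli's theorem that elliptic quasilinear Hamiltonian Schrödinger equations on $\mathbb T^d$ are locally well posed in $H^s$ for every real $s>d/2+3$. It rests on one $H^1$ energy estimate, applied to differences and to time derivatives of Galerkin approximations. It uses no paradifferential calculus, diagonalization or artificial viscosity.

## 1. Introduction

Let $F:\mathbb C^{d+1}\to\mathbb R$ be smooth in the real sense. We consider

$$
iu_t+(\partial_{\bar y_0}F)(u,\nabla u)-\sum_{j=1}^d\partial_{x_j}\big[(\partial_{\bar y_j}F)(u,\nabla u)\big]=0,\qquad u(0)=\phi, \tag{1}
$$

on $\mathbb T^d$. We assume that, for some $c>0$ and all $y\in\mathbb C^{d+1}$, $\xi\in\mathbb R^d$,

$$
\sum_{j,k=1}^d\xi_j\xi_k\,\partial_{y_j}\partial_{\bar y_k}F(y)-\Big|\sum_{j,k=1}^d\xi_j\xi_k\,\partial_{\bar y_j}\partial_{\bar y_k}F(y)\Big|\ge c|\xi|^2. \tag{2}
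$$

Write $\langle n\rangle=(1+|n|^2)^{1/2}$, and let $\|u\|_r^2=\sum_n\langle n\rangle^{2r}|\hat u(n)|^2$ define the $H^r$ norm.

**Theorem 1.** *Assume (2). Let $s_0>d/2+3$, $R>0$ and $B=\{\phi:\|\phi\|_{s_0}\le R\}$. There is $T=T(F,s_0,R)>0$ such that the following hold for every real $s\ge s_0$.*

1. *For $\phi\in B\cap H^s$, problem (1) has a solution $u\in C([0,T];H^s)\cap C^1([0,T];H^{s-2})$, with $\|u(t)\|_s\le C(F,s_0,s,R)(1+\|\phi\|_s)$. It is unique in this class on every interval $[0,\tau]\subset[0,T]$.*
2. *The map $\phi\mapsto u$ is continuous from $B\cap H^s$, with the $H^s$ topology, to $C([0,T];H^s)$.*
3. *The Fourier–Galerkin approximations converge to $u$ in $C([0,T];H^s)$.*

Taking $F$ polynomial and $R=\|\phi\|_{s_0}+1$ gives the main theorem of Iandoli [I, Theorem 1.1].

### Previous results

On $\mathbb R^d$, general quasilinear Schrödinger equations were solved by Kenig, Ponce and Vega [KPV], and at low regularity by Marzuola, Metcalfe and Tataru [MMT]. These works use local smoothing, which fails on tori. Feola and Iandoli treated large data on the circle [FI1], and on $\mathbb T^d$ for $s>2d+11$ [FI2]. Iandoli [I] reached $s>d/2+3$ for polynomial $F$, using the paradifferential calculus of Berti, Maspero and Murgante [BMM].

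To my knowledge, [I] contains the best result for the general equation (1) and the simplest proof of it so far. That proof paralinearizes the equation, constructs a parametrix, diagonalizes at orders two and one, and builds a paradifferential energy. It then solves the linear problem by artificial viscosity and runs an iteration. For continuity in time and in the data it refers to the Bona–Smith method.

### What is new

The contribution is the proof, which is complete in Sections 2–5. It has three steps.

- The Hessian of the Hamiltonian is an $H^1$ energy for the linearized equation. This remains true after Fourier truncation.
- Commuting the equation with $\partial_t^k$ loses no derivative, because a time derivative falling on a coefficient counts as two space derivatives. So the same energy bounds $u$ in $H^{2k+1}$.
- These two bounds imply one inequality for the high-frequency tail. It gives the lifespan, all real exponents $s$, convergence, and continuous dependence.

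The threshold is that of [I]. Non-polynomial $F$ and statement 3 come at no extra cost. Section 6, which is not needed for Theorem 1, also recovers the companion result [I, Theorem 1.2].

The ingredients have classical precedents. Hessians serve as symmetrizers in Friedrichs–Lax [FL], and the quadratic form of a time-dependent Hamiltonian serves as an energy in Kisyński [Ki]. An abstract quasilinear theory based on state-dependent quadratic forms is given in [IM, Appendix A]. Time derivatives are traded for space derivatives in Dafermos–Hrusa [DH] and, for semilinear Schrödinger equations, in Kato [Ka] and Planchon–Tzvetkov–Visciglia [PTV]. The tail inequality is a form of nonlinear interpolation, in the tradition of Tartar [Tar], Bona–Smith [BS] and Alazard–Burq–Ifrim–Tataru–Zuily [ABITZ]. No result of these papers is used.

Besides elementary Sobolev theory, we use only Moser's inequality: for smooth $\Phi$ and $r\ge0$,

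$$
\|\Phi(V)\|_r\le C(\Phi,r,K)(1+\|V\|_r)\qquad\text{if }\|V\|_{L^\infty}\le K. \tag{3}
$$

See [Tao, Lemma A.9]; the periodic case follows by localization.

## 2. Set-up

Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be the matrix of multiplication by $i$, so that $J^T=J^{-1}=-J$. Let $(\cdot,\cdot)$ be the real $L^2$ product. Put

$$
Du=(u,\nabla u),\qquad D^*y=y_0-\sum_j\partial_jy_j .
$$

Then $\|Du\|_r=\|u\|_{r+1}$ and $\|D^*y\|_r\le\|y\|_{r+1}$. Let $f=F/2$, with real gradient $f'$ and Hessian $f''$. Equation (1) reads

$$
u_t=JG(u),\qquad G(u)=D^*f'(Du).
$$

For $z\in\mathbb C$ and $\eta=(0,\xi_1z,\dots,\xi_dz)$ we have

$$
f''\eta\cdot\eta=|z|^2\sum\xi_j\xi_k\partial_{y_j}\partial_{\bar y_k}F+\operatorname{Re}\Big(\bar z^2\sum\xi_j\xi_k\partial_{\bar y_j}\partial_{\bar y_k}F\Big).
$$

By (2), every matrix $A=f''(y)$, and every average of such matrices, therefore satisfies the Legendre–Hadamard condition

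$$
A\eta\cdot\eta\ge c|\xi|^2|z|^2\qquad\text{for }\eta=(0,\xi_1z,\dots,\xi_dz). \tag{4}
$$

We also have

$$
G(u)-G(v)=D^*AD(u-v),\qquad A=\int_0^1f''\big(Dv+\theta D(u-v)\big)\,d\theta. \tag{5}
$$

If $r>d/2+1$, then $H^{r-1}$ is an algebra. So (3) and (5) show that $G:H^r\to H^{r-2}$ is Lipschitz on bounded sets.

For $1\le N\le\infty$, let $\Pi_N$ be the projection onto the frequencies $\langle n\rangle\le N$, and consider

$$
u=\Pi_Nu,\qquad u_t=J\Pi_NG(u). \tag{$E_N$}
$$

For $N=\infty$ this is our equation. For $N<\infty$ it is a smooth ODE in finite dimension.

Fix $\sigma$ with $d/2+3<\sigma<s_0$. Call a solution of $(E_N)$ on $[0,\tau]$, with $\tau\le1$, **controlled** if

$$
u\in C([0,\tau];H^\sigma)\quad\text{and}\quad\sup_t\|u(t)\|_\sigma\le R+1.
$$

Constants in $\lesssim$ may depend on $F$, $R$ and the regularity indices. They never depend on $N$, $\tau$ or the solution.

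A controlled solution has $u_t\in C([0,\tau];H^{\sigma-2})$. Since $\sigma-3>d/2$,

$$
\|G(u)\|_{\sigma-2}+\|u_t\|_{\sigma-2}\lesssim1,\qquad\|Du\|_{C^1([0,\tau]\times\mathbb T^d)}\lesssim1. \tag{6}
$$

## 3. The energy estimate

**Lemma 2.** *Let $A(t,x)$ be symmetric matrices satisfying (4) and $\|A\|_{C^1([0,\tau]\times\mathbb T^d)}\lesssim1$. Put $L=D^*AD$. Suppose that $w=\Pi_Nw\in C_tH^2\cap C^1_tH^1$ solves*

$$
w_t=J\Pi_NLw+e,\qquad e\in C_tH^1 .
$$

*Then, at every time $t\in[0,\tau]$,*

$$
\|w\|_1\lesssim\|w_t\|_{-1}+\|e\|_{-1}+\|w\|_0, \tag{7}
$$

$$
\|w(t)\|_1^2\lesssim\|w(0)\|_1^2+\int_0^t\|e\|_1^2\,dt'. \tag{8}
$$

*Proof.* We first recall why Gårding's inequality holds: for some $0<\lambda\lesssim1$,

$$
E:=(Lw,w)+\lambda\|w\|_0^2\ge\tfrac c2\|w\|_1^2 .
$$

If $A$ is constant, use Plancherel's theorem and apply (4) to the real and imaginary parts of $\hat w(n)\in\mathbb C^2$. This gives

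$$
(Lw,w)\ge c\|\nabla w\|_0^2-C\|w\|_1\|w\|_0 .
$$

For variable $A$, freezing the coefficients gives the same bound with $3c/4$ in place of $c$, provided $w$ is supported in a ball of small fixed radius. Apply this to $\chi_lw$, where the $\chi_l$ are smooth, supported in such balls, and satisfy $\sum_l\chi_l^2=1$. Then sum over $l$. Derivatives of the $\chi_l$ contribute $O(\|w\|_1\|w\|_0)$, and Gårding's inequality follows. Thus $E\sim\|w\|_1^2$.

Since $w=\Pi_Nw$, we have $(Lw,w)=(w_t-e,Jw)$. This proves (7).

For (8), the key cancellation is

$$
(Lw,J\Pi_NLw)=(\Pi_NLw,J\Pi_NLw)=0.
$$

Also $(w,J\Pi_NLw)=-(Lw,Jw)$. Since $L$ is symmetric and $|(Lw,z)|\lesssim\|w\|_1\|z\|_1$,

$$
E'=(A_tDw,Dw)-2\lambda(Lw,Jw)+2(Lw+\lambda w,e)\lesssim E+\|e\|_1^2 . \tag{9}
$$

Gronwall's inequality gives (8). ∎

**Corollary 3.** *Let $N'\le N\le\infty$, and let $u$ and $v$ be controlled solutions of $(E_N)$ and $(E_{N'})$ respectively. Then*

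$$
\|u(t)-v(t)\|_1\lesssim\|u(0)-v(0)\|_1+(N')^{3-\sigma}. \tag{10}
$$

*The last term is absent if $N=N'$.*

*Proof.* Apply (8) to $w=u-v$, with $A$ as in (5) and $e=J(\Pi_N-\Pi_{N'})G(v)$. By (6), $A$ is bounded in $C^1$ and $\|e\|_1\lesssim(N')^{3-\sigma}$. ∎

## 4. High norms

In this section $u$ is a controlled solution of $(E_N)$ with $N<\infty$, so it is smooth in $(t,x)$. Put $U=Du$. Give the derivative $Z=\partial_t^j\partial_x^\alpha$ the **weight** $2j+|\alpha|$.

To count derivatives in the presence of $\Pi_N$, say that a function has **order $a\ge0$** if it is a finite sum of terms

$$
\sum_{n_1,\dots,n_p\in\mathbb Z^d}\kappa(n_1,\dots,n_p)\,\hat g_1(n_1)\cdots\hat g_p(n_p)\,e^{i(n_1+\dots+n_p)\cdot x},\qquad|\kappa|\lesssim\max_l\langle n_l\rangle^a .
$$

Here $g_l=\Phi_l(U)$ with $\Phi_l$ smooth and scalar, and $\kappa$ is independent of $t$. The number of terms, the integers $p\ge1$ and the functions $\Phi_l$ must not depend on $N$ or $u$. Vectors and matrices are treated entry by entry.

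**Lemma 4.** *(a) If $\Phi$ is smooth and $Z$ has weight $a$, then $Z\Phi(U)$ has order $a$.*

*(b) If $P,Q$ have orders $a,b$, and $r\ge0$, then*

$$
\|PQ\|_r\lesssim1+\|U\|_{r+a+b-\theta},\qquad\theta=\min(a,b,2).
$$

*In particular, taking $Q=1$, we have $\|P\|_r\lesssim1+\|U\|_{r+a}$.*

*Proof.* (a) The function $\Phi(U)$ has order $0$, and a space derivative raises the order by one. By $(E_N)$,

$$
\partial_tg_l=\Phi_l'(U)\cdot(DJ\Pi_ND^*)f'(U).
$$

This has order $2$, because $DJ\Pi_ND^*$ is a Fourier multiplier bounded by $\langle n\rangle^2$. Substituting it for $g_l$ replaces $n_l$ by the sum of the new frequencies. So, by Leibniz's rule, a time derivative raises the order by two.

(b) Put $\rho=r+a+b-\theta$, and consider one term of $PQ$. Let $n$ be the sum of its frequencies. Let $n_i$ be the largest frequency coming from $P$, and $n_j$ the largest coming from $Q$. If $|n_i|\ge|n_j|$, then

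$$
\langle n\rangle^r|\kappa|\lesssim\langle n_i\rangle^{r+a}\langle n_j\rangle^b\le\langle n_i\rangle^{\rho}\langle n_j\rangle^\theta .
$$

The other case is symmetric. In both cases

$$
\langle n\rangle^r|\kappa|\lesssim\sum_i\langle n_i\rangle^\rho\prod_{l\ne i}\langle n_l\rangle^2 .
$$

Young's convolution inequality bounds the $H^r$ norm of the term by a constant times

$$
\sum_i\|g_i\|_\rho\prod_{l\ne i}\|\langle\cdot\rangle^2\hat g_l\|_{\ell^1}.
$$

By (3), $\|g_i\|_\rho\lesssim1+\|U\|_\rho$. Since $\sigma-3>d/2$, Cauchy–Schwarz and (3) give $\|\langle\cdot\rangle^2\hat g_l\|_{\ell^1}\lesssim\|g_l\|_{\sigma-1}\lesssim1$. ∎

**Proposition 5.** *For every odd integer $m=2k+1\ge3$,*

$$
\|u(t)\|_m\lesssim1+\|u(0)\|_m. \tag{11}
$$

*Proof.* Put $A=f''(U)$ and $L=D^*AD$. By (6), Lemma 2 applies to $A$.

Let $Z$ have weight $2k$. Apply the chain rule for one derivative in $Z$ and Leibniz's rule for the others. This gives $Zf'(U)=A\,ZU+Q_Z$, where $Q_Z$ is a linear combination of products

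$$
(Z_1A)(Z_2U),\qquad Z_1Z_2=Z,\quad Z_1\ne1,\quad Z_2\ne1 .
$$

Therefore

$$
\partial_tZu=J\Pi_NLZu+e_Z,\qquad e_Z=J\Pi_ND^*Q_Z .
$$

Both $Z_1$ and $Z_2$ have weight at least $1$. If $Z=\partial_t^k$, both have weight at least $2$. Lemma 4 thus gives

$$
\|e_Z\|_{-1}\le\|Q_Z\|_0\lesssim1+\|u\|_{m-1},\qquad
\|e_{\partial_t^k}\|_1\le\|Q_{\partial_t^k}\|_2\lesssim1+\|u\|_m. \tag{12}
$$

We claim that

$$
1+\|\partial_t^ku\|_1\sim1+\|u\|_m. \tag{13}
$$

The bound $\|\partial_t^ku\|_1=\|\partial_t^kU\|_0\lesssim1+\|u\|_m$ follows from Lemma 4. For the converse, set

$$
X_j=\max_{|\alpha|=2k-2j}\|\partial_t^j\partial_x^\alpha u\|_1,\qquad0\le j\le k .
$$

Let $Z=\partial_t^j\partial_x^\alpha$ have weight $2k$, with $j<k$. Since $|\alpha|\ge2$, we have $\|\partial_tZu\|_{-1}\le X_{j+1}$. Moreover $Zu$ is a component of $Z'U$ for some $Z'$ of weight $2k-1$, so $\|Zu\|_0\lesssim1+\|u\|_{m-1}$ by Lemma 4. Now (7) and (12) give

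$$
X_j\lesssim X_{j+1}+1+\|u\|_{m-1}.
$$

Hence $\|u\|_m\lesssim X_0+\|u\|_0\lesssim X_k+1+\|u\|_{m-1}$. The last term is absorbed using $\|u\|_{m-1}\le\epsilon\|u\|_m+C_\epsilon\|u\|_0$. This proves (13).

Finally, apply (8) to $w=\partial_t^ku$. By (12) and (13),

$$
\|u(t)\|_m^2\lesssim1+\|u(0)\|_m^2+\int_0^t\|u\|_m^2\,dt' .
$$

Gronwall's inequality gives (11). ∎

## 5. Proof of Theorem 1

For $N<\infty$, let $S_N\phi$ be the maximal solution of the ODE $(E_N)$ with datum $\Pi_N\phi$. Given $s\ge s_0$, fix an odd integer $m>s$. For $M\ge1$ define $\varepsilon_M(\phi)\ge0$ by

$$
\varepsilon_M(\phi)^2=M^{-2(m-s)}+\sum_n\min\Big(1,\frac{\langle n\rangle}M\Big)^{2(m-s)}\langle n\rangle^{2s}|\hat\phi(n)|^2 .
$$

The functions $\varepsilon_M$ are continuous on $H^s$ and decrease pointwise to $0$ as $M\to\infty$. By Dini's theorem, they tend to $0$ uniformly on compact sets.

**Lemma 6.** *Suppose that $S_N\phi$ exists and is controlled on $[0,\tau]$ for every $\phi\in B$. Let $\phi\in B\cap H^s$ and $u=S_N\phi$. Then, uniformly for $t\le\tau$ and $M\ge1$,*

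$$
\|(1-\Pi_{2M})u(t)\|_s\lesssim\varepsilon_M(\phi),\qquad\|u(t)\|_s\lesssim1+\|\phi\|_s. \tag{14}
$$

*Proof.* For $\mu\ge1$ we have $\Pi_\mu\phi\in B$, so $v=S_N\Pi_\mu\phi$ is controlled. By (10) with $N=N'$, and by (11),

$$
\|(1-\Pi_\mu)u\|_1\le\|u-v\|_1+\mu^{1-m}\|v\|_m\lesssim\|(1-\Pi_\mu)\phi\|_1+\mu^{1-m}\big(1+\|\Pi_\mu\phi\|_m\big).
$$

Square this, multiply by $\mu^{2s-3}$, and integrate over $\mu\ge M$. The left side becomes

$$
\sum_{\langle n\rangle>M}\langle n\rangle^2|\hat u(n)|^2\int_M^{\langle n\rangle}\mu^{2s-3}\,d\mu\gtrsim\|(1-\Pi_{2M})u\|_s^2 .
$$

Since $1<s<m$, the right side is at most a constant times

$$
\|(1-\Pi_M)\phi\|_s^2+M^{2(s-m)}+\sum_n\max(M,\langle n\rangle)^{2(s-m)}\langle n\rangle^{2m}|\hat\phi(n)|^2\le2\varepsilon_M(\phi)^2 .
$$

This is the first bound. The second follows by taking $M=1$, since $\|\Pi_2u\|_s\lesssim1$. ∎

**A common lifespan.** Assume the hypothesis of Lemma 6, and let $u=S_N\phi$ with $\phi\in B$. Then $\|u(t)-u(0)\|_{s_0}\lesssim1$ by (14) with $s=s_0$, and $\|u(t)-u(0)\|_0\lesssim t$ by (6). Interpolation gives

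$$
\|u(t)\|_\sigma\le R+C_*t^{1-\sigma/s_0},
$$

with $C_*$ independent of $N$, $\tau$ and $\phi$. Choose $T\in(0,1]$ with $C_*T^{1-\sigma/s_0}\le\frac12$.

Fix $N$. The hypothesis of Lemma 6 holds for $\tau=0$. If it holds for some $\tau<T$, then $\|u(\tau)\|_\sigma\le R+\frac12$ for all $\phi\in B$. The vector field of $(E_N)$ is bounded on the finite-dimensional ball $\|u\|_\sigma\le R+1$. So all these solutions stay in that ball for a further time $\delta_N>0$, independent of $\tau$ and $\phi$. After finitely many steps we reach $T$. Thus (10) and (14) hold on $[0,T]$ for all the approximations.

**Convergence and continuity.** Let $N'\le N<\infty$. Use (10) on the frequencies $\langle n\rangle\le2M$ and (14) on the others. Since $\|(\Pi_N-\Pi_{N'})\phi\|_1\le R(N')^{1-\sigma}$, we get

$$
\|S_N\phi-S_{N'}\phi\|_{C([0,T];H^s)}\lesssim M^{s-1}(N')^{3-\sigma}+\varepsilon_M(\phi). \tag{15}
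$$

Choose first $M$ and then $N'$ large. It follows that the maps

$$
S_N:B\cap H^s\to C([0,T];H^s)
$$

converge to a map $S$, uniformly on subsets that are compact in $H^s$. Each $S_N$ is continuous, by continuous dependence for ODEs. A convergent sequence together with its limit is compact, so $S$ is continuous.

**The equation.** Since $G:H^s\to H^{s-2}$ is Lipschitz on bounded sets, we may pass to the limit in the integral form of $(E_N)$. So $u=S\phi$ satisfies

$$
u(t)=\phi+\int_0^tJG(u)\,dt' .
$$

Hence $u\in C^1([0,T];H^{s-2})$ and $u$ solves (1). It inherits the bounds (14).

**Uniqueness.** Two solutions in the stated class on $[0,\tau]$ are both controlled once $R$ is enlarged. If their data agree, they coincide by Corollary 3 with $N=N'=\infty$.

This completes the proof of Theorem 1. ∎

*Remark.* The proof never uses that $u$ has only two real components. It applies unchanged to $\mathbb C^q$-valued systems whose Hessian satisfies (4).

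## 6. Complement: densities quadratic in the gradient

Theorem 1.2 of [I] lowers the threshold by one for the density $|\nabla h(|u|^2)|^2$, to which one adds $|\nabla u|^2$ to obtain ellipticity. The following statement contains that result.

**Theorem 7.** *Let $F=\sum_j\gamma(u)\partial_ju\cdot\partial_ju$, where $\gamma(u)\ge c$ is a real symmetric $2\times2$ matrix depending smoothly on $u$. Then statements 1 and 2 of Theorem 1 hold for $s_0>d/2+2$.*

*Proof.* Take $d/2+2<\sigma<s_0$, and consider only solutions of $(E_\infty)$. For a controlled solution, $\|u_t\|_{\sigma-2}\lesssim1$, and $u,\nabla u,\nabla^2u,u_t$ are bounded. We have

$$
G(u)=-\gamma(u)\Delta u+q(u)[\nabla u,\nabla u], \tag{16}
$$

with $q(u)$ bilinear. We prove substitutes for (10) and (11), and then repeat Section 5.

*Differences.* Let $u,v$ be controlled and $w=u-v$. By (5), $w_t=JLw$, where

$$
(Lw,z)=\sum_{j=1}^d\big[(\tilde\gamma\,\partial_jw,\partial_jz)+(\partial_jw,\beta_jz)+(\partial_jz,\beta_jw)\big]+(\beta_0w,z)
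$$

and $\tilde\gamma=\int_0^1\gamma(v+\theta w)\,d\theta$. The matrix $\tilde\gamma$ is bounded in $C^2_x$, the matrices $\beta_1,\dots,\beta_d$ are bounded in $C^1_x$, and $\tilde\gamma_t$ and $\beta_0$ are bounded.

Put $\Gamma=\tilde\gamma/\sqrt{\det\tilde\gamma}$. The matrix $J\Gamma$ has trace $0$ and determinant $1$, so $(J\Gamma)^2=-I$. Since $\tilde\gamma z\cdot J\Gamma z=0$ for all $z\in\mathbb R^2$,

$$
\frac d{dt}(\Gamma w,w)=(\Gamma_tw,w)-2(Lw,J\Gamma w)=-2\sum_j(\partial_jw,Y_jw)+O(\|w\|_0^2),
$$

where $Y_j=\tilde\gamma J\partial_j\Gamma+\beta_jJ\Gamma-\Gamma J\beta_j$. Now

$$
\operatorname{tr}(JY_j)=\tfrac12\sqrt{\det\tilde\gamma}\;\partial_j\operatorname{tr}\big((J\Gamma)^2\big)+\operatorname{tr}[J\beta_j,J\Gamma]=0,
$$

so the $2\times2$ matrix $Y_j$ is symmetric. Hence $-2(\partial_jw,Y_jw)=((\partial_jY_j)w,w)=O(\|w\|_0^2)$. Gronwall's inequality gives

$$
\|u(t)-v(t)\|_0\lesssim\|u(0)-v(0)\|_0. \tag{17}
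$$

*High norms.* Let $u$ be smooth and controlled. Lemma 4 holds with $u$ in place of $U$, with the same proof. Indeed, $\partial_t\Phi(u)$ has order $2$ by (16), and $\|\langle\cdot\rangle^2\widehat{\Phi(u)}\|_{\ell^1}\lesssim\|\Phi(u)\|_\sigma\lesssim1$. Orders now refer to $u$.

Let $m=2k+1\ge3$ and $w=\partial_t^ku$. By (16) and induction on $k$, the difference $\nabla w-(-J\gamma(u))^k\nabla\Delta^ku$ is a sum of monomials

$$
\Phi(u)\,\partial^{\alpha_1}u\cdots\partial^{\alpha_p}u,\qquad p\ge2,\quad\alpha_l\ne0,\quad\sum_l|\alpha_l|=m.
$$

By Lemma 4 their $L^2$ norms are $\lesssim1+\|u\|_{m-1}$. Absorbing $\|u\|_{m-1}$ as before gives (13).

Write $L=D^*f''(Du)D=\sum_{|\alpha|\le2}c_\alpha\partial^\alpha$. This is the linearization of (16), so $c_\alpha$ has order $2-|\alpha|$. We have $w_t=JLw+e$, where $e$ is a linear combination of the products

$$
J(\partial_t^lc_\alpha)(\partial^\alpha\partial_t^{k-l}u),\qquad1\le l\le k-1.
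$$

The two factors have orders at least $2$, with sum $2k+2$. Thus $\|e\|_1\lesssim1+\|u\|_m$.

The matrix $A=f''(Du)$ is bounded in $C^1_x$, so Gårding's inequality and the identity in (9) still hold. The gradient–gradient block of $A$ depends only on $u$. Hence

$$
|(A_tDw,Dw)|\lesssim\|w\|_1^2+\big\||\nabla u_t|\,|w|\big\|_0\|w\|_1\lesssim1+\|u\|_m^2,
$$

by Lemma 4 with orders $3$ and $2k$. So $E'\lesssim1+E$, and (11) follows.

*Conclusion.* Let $S_N\phi$ now denote the maximal smooth solution of (1) with datum $\Pi_N\phi$, which exists by Theorem 1. Section 5 applies with three changes.

- In Lemma 6, use $\|\cdot\|_0$, $\mu^{-m}$ and $\mu^{2s-1}$ in place of $\|\cdot\|_1$, $\mu^{1-m}$ and $\mu^{2s-3}$.
- To obtain the step $\delta_N$, fix an odd $m\ge\sigma+2$. By (11), $\|u(\tau)\|_m\le C_N$. Theorem 1 with $s_0=m$ continues $u$ smoothly for a time independent of $\tau$ and $\phi$, with $\|u_t\|_\sigma\le C_N'$.
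- By (17), the right side of (15) becomes $M^s(N')^{-\sigma}+\varepsilon_M(\phi)$. Each $S_N$ is continuous by interpolation between (17) and (11).

Uniqueness follows from (17). ∎
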